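# The multivariate Grenander estimator: sharp adaptation in Hellinger distance and suboptimality in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlides and Wellner extended the Grenander estimator to $d$ dimensions as the maximum likelihood estimator (MLE) over scale mixtures of uniform densities. Kim, Kur and Guntuboyina showed that it converges at the cube root rate when the true density is bounded away from zero. We study the estimator without that assumption and find that its behavior changes in dimension four.

Put $m=\lfloor d/2\rfloor$. We first prove an oracle inequality that holds for every true density, in the model or not. The squared Hellinger risk is bounded by the approximation error of $k$-component mixtures plus $k^m/n$, up to logarithms, and the exponent $m$ is sharp. We then show that for $d\ge4$ the MLE is minimax suboptimal in total variation by a power of $n$. At a generic bounded, compactly supported density its error cannot be of smaller order than $n^{-m/(4m-1)}$, up to logarithms, whereas the minimax rate is $n^{-1/3}$. Finally, the least squares estimator, which equals the MLE when $d=1$, attains the cube root rate and a remainder linear in $k$ in every dimension.

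## 1. Introduction

Grenander's estimator [12] of a nonincreasing density can be defined by maximum likelihood or by least squares, and the two definitions agree [13]. It has two well-known optimality properties. Its total variation risk over bounded densities with bounded support has the minimax order $n^{-1/3}$ [5, 6]. It is also adaptive: its squared Hellinger risk is at most a constant times the error of the best approximation with $k$ steps, plus $k/n$ times a logarithmic factor [2, 3].

Pavlides and Wellner [19] (PW below) introduced the class $\mathcal P$ of densities on $(0,\infty)^d$ of the form
$$p(x)=\int\frac{1\{x\le\theta\}}{\theta_1\cdots\theta_d}\,dG(\theta),$$
where $G$ is a probability measure. They showed that the MLE $\hat p_n$ over $\mathcal P$ exists and is almost surely unique. Write $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. PW conjectured that $h(\hat p_n,p_0)$ is of order $n^{-1/3}$, up to logarithms, whenever $p_0\in\mathcal P$ is bounded and compactly supported.

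Kim, Kur and Guntuboyina [16] (KKG below) proved this when $p_0$ is also bounded below on a rectangular support, and under some weaker conditions on $1/p_0$. They also proved a nearly parametric bound, proportional to the number of rectangles on which $p_0$ is constant. Fang, Guntuboyina and Sen [10] have a bound of the same kind for entirely monotone regression.

This work leaves open whether either univariate property survives in $d$ dimensions. The lower bound excludes most mixtures, since a union of boxes is rarely a box. Counting rectangles is also expensive. A mixture with $k$ components has fewer than $(d+1)k$ parameters, but it can take on the order of $k^d$ distinct values.

We settle the question of adaptation for all $d$, and the question of optimality in total variation for all $d\ge4$. Let $m=\lfloor d/2\rfloor$, and ignore logarithmic factors for the moment.

1. **Adaptation.** For every density $p_0$,
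$$\mathbb Eh^2(\hat p_n,p_0)\lesssim\inf_k\Big\{h^2(p_0,\mathcal P_k)+\frac{k^m}{n}\Big\},$$
where $\mathcal P_k$ is the set of mixtures with at most $k$ components (Theorem 4.1). No bound on $p_0$ or its support is needed, and $p_0$ need not belong to $\mathcal P$. The exponent $m$ cannot be lowered (Theorem 4.2). So the MLE has the parametric remainder $k/n$ exactly when $d\le3$.

2. **Suboptimality.** For $d\ge4$, the total variation error of the MLE can be as large as $n^{-m/(4m-1)}$ (Theorem 4.3). This is $n^{-2/7}$ for $d=4$, and the exponent tends to $1/4$ as $d$ grows. The rate $n^{-1/3}$ fails at a generic bounded, compactly supported $p_0$. Thus even the total variation version of the PW conjecture is false.

3. **Least squares.** The loss in item 2 is due to the method. The least squares estimator over the same cone needs no tuning, and in every dimension it has total variation risk $n^{-1/3}$ and squared $L_2$ remainder $k/n$ (Theorem 4.4).

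Suboptimality of empirical risk minimizers is known for classes with a divergent entropy integral [7, 17]. The present mechanism is different, because the bounded densities here form a Donsker class [11]. For Gaussian and Poisson kernels, adaptation of the nonparametric MLE to finite mixtures has been studied recently in [14, 20].

Section 2 states a general risk bound and Section 3 the geometric lemmas behind it. The main results are in Section 4 and are discussed in Section 5. Sections 6 and 7 contain the proofs.

**Notation.** Throughout, $d,n\ge2$, $L=\log(en)$ and $J=\lceil\log_2n\rceil$. The observations $X_1,\dots,X_n$ are i.i.d. with density $p_0$ and law $P_0$, and $P_n$ is their empirical measure. Inequalities between vectors hold coordinatewise. We write $|A|$ for volume, $\#A$ for cardinality and $[n]=\{1,\dots,n\}$. Constants in $\lesssim$ depend only on $d$ unless we say otherwise.

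Let $\mathcal K$ be the cone of nonnegative multiples of members of $\mathcal P$. Each $p\in\mathcal K$ can be written as $p(x)=\mu([x,\infty))$ for a nonnegative measure $\mu$, which we call its *height measure*. For $B>1$, let $\mathcal P(B)$ be the set of $p\in\mathcal P$ that vanish outside $(0,1]^d$ and satisfy $p\le B$.

## 2. Hellinger accuracy of the MLE relative to a finite mixture

A *cell* is a box $Q=\prod_l(2^{j_l},2^{j_l+1}]$ with $j\in\mathbb Z^d$. Every $p\in\mathcal P$ satisfies $p(x)\le1/(x_1\cdots x_d)$, so $p\le1/|Q|$ on $Q$.

**Definition 2.1.** Let $g\in\mathcal K$ and $\Lambda\ge1$. A finite set $Z\subset[0,\infty)^d$ is a *$\Lambda$-anchor set* for $(g,Q)$ if, for every $x\in Q$ with $g(x)\ge1/(n|Q|)$, there is $z\in Z$ with
$$z<x\qquad\text{and}\qquad\sup_{y>z}g(y)\le\Lambda g(x).$$

If $g$ is bounded above and below on a box $(0,\theta]$ that supports it, the origin alone is an anchor set. In general, the number of anchors measures how jagged the level sets of $g$ are.

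**Theorem 2.2.** Let $p_0$ be any density on $(0,\infty)^d$, and let $q=\sum_ia_i1_{(0,\theta_i]}\in\mathcal P$ be a finite mixture. Let $\mathcal Q$ be a finite nonempty family of cells. For each $Q\in\mathcal Q$, let $q_Q$ be the sum of $k_Q$ of the terms of $q$, and let $Z_Q$ be a $\Lambda$-anchor set for $(q_Q,Q)$. Put
$$D=\sum_Q(1+k_Q+\#Z_Q),\qquad\tau=1-\sum_Q\int_Qq_Q,\qquad\Delta=1-P_n\sqrt{q/\hat p_n}.$$
Then $\Delta\ge0$ and, with a universal constant $C$,
$$\mathbb Eh^2(\hat p_n,p_0)+\mathbb E\Delta\le C\{h^2(p_0,q)+\tau\}+C_d(\Lambda+L^{d+1})L^{3d+3}\frac Dn.$$

The proof starts from the first-order condition
$$P_n(g/\hat p_n)\le\int g\qquad(g\in\mathcal K)\tag{1}$$
and the bounded transform $(q-p)/(q+p)$. This transform is used in [16, Theorem 2.1], and Baraud and Birgé [3] use a related one to obtain robustness of the MLE on convex models. The new part is the treatment of the resulting empirical process. The bound on $\mathbb E\Delta$ will be needed for our lower bounds.

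## 3. Geometric bounds for distribution functions

A set $V\subset[n]^d$ is a *lower set* if $y\in V$ and $y'\le y$, $y'\in[n]^d$, imply $y'\in V$. A box in $[n]^d$ is a product of integer intervals.

The first lemma replaces the bracketing bound of Gao [11] used by KKG. It plays the role of a compatibility condition for the lasso, but it requires no separation between atoms.

**Lemma 3.1.** Let $V\subset[n]^d$ be a lower set with at most $\kappa$ maximal points. Let $\nu$ be a signed measure on $[n]^d$ that is nonnegative outside a set of at most $k$ points, and put $u(y)=\nu\{y':y'\le y\}$. Then there are boxes $R$ and numbers $c_R$ such that $u=\sum_Rc_R1_R$ on $V$ and
$$\sum_R|c_R|\sqrt{\#R}\lesssim L^d\sqrt{k+\kappa}\,\Big(\sum_{y\in V}u(y)^2\Big)^{1/2},\qquad\sum_R|c_R|\lesssim L^d|\nu|(V).$$

The second lemma lets us discard the region where a candidate density is too large, without making the remaining region complicated.

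**Lemma 3.2.** Let $U\subset[n]^d$ be a lower set with at most $\kappa$ maximal points, and put $\kappa'=\kappa(J+1)^d$. There is a family $\mathcal V$ of at most $2^{\kappa'}$ lower subsets of $U$, each with at most $\kappa'$ maximal points, with the following property. For every lower set $W$, some $V\in\mathcal V$ satisfies
$$V\subset W\qquad\text{and}\qquad\#(U\setminus V)\le(J+1)^d\,\#(U\setminus W).$$

The exponent $m$ enters through the third lemma.

**Lemma 3.3.** Let $g$ be a sum of $k$ terms of a finite mixture in $\mathcal P$, where $1\le k\le n$. For every cell $Q$, the pair $(g,Q)$ has a $\Lambda$-anchor set $Z$ with $\Lambda\lesssim L$ and $\#Z\lesssim L^2k^m$.

## 4. Accuracy of the MLE and of least squares

**Theorem 4.1 (Oracle inequality).** Let $p_0$ be any density on $(0,\infty)^d$.

(a) For every $k\ge1$ and every $q\in\mathcal P_k$,
$$\mathbb Eh^2(\hat p_n,p_0)\le Ch^2(p_0,q)+C_d\frac{k^m}{n}L^{5d+6},$$
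where $C$ is universal.

(b) If moreover $q\in\mathcal P(B)$ and $q\ge b>0$ on $(0,1]^d$, the last term can be replaced by $C_{d,b,B}\,kL^{5d+4}/n$.

Part (b) shows that the nonlinear dependence on $k$ comes from regions of low density. The next result shows that this dependence is real.

**Theorem 4.2 (Sharpness).** There are $c_d>0$ and $n_d$ such that, whenever $n\ge n_d$ and $m+1\le k\le n^{1/(4d)}$, some $p_0\in\mathcal P_k$ supported on the unit cube satisfies
$$\mathbb Eh^2(\hat p_n,p_0)\ge c_d\,k^m/n.$$

Hellinger distance gives heavy weight to regions of low density, while total variation does not. One might therefore expect the MLE to keep the cube root rate in total variation. It does not. We give $\mathcal P(B)$ the $L_1$ metric, in which it is compact.

**Theorem 4.3 (Suboptimality).** Let $d\ge4$ and $B>1$, and put
$$\epsilon_n=n^{-m/(4m-1)}L^{-5m(5d+6)}.$$

(a) For every nonempty open set $O\subset\mathcal P(B)$,
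$$\lim_{n\to\infty}\ \sup_{p_0\in O}\ \mathbb P_{p_0}\{\|\hat p_n-p_0\|_1>\epsilon_n\}=1.$$

(b) For every $p_0$ in a dense $G_\delta$ subset of $\mathcal P(B)$,
$$\limsup_{n\to\infty}\ \mathbb P_{p_0}\{\|\hat p_n-p_0\|_1>\epsilon_n\}=1.$$

Since $m\ge2$, we have $m/(4m-1)<1/3$. For comparison, define the least squares estimator
$$\tilde p_n=\operatorname*{argmin}_{p\in\mathcal K\cap L_2}\Big\{\int p^2-2P_np\Big\}.$$
Averaging $p$ over the boxes of the grid generated by the data, and setting it to zero beyond that grid, keeps it in $\mathcal K$. This does not increase $\int p^2$ and does not decrease any $p(X_i)$. Hence $\tilde p_n$ is the solution of a finite, strictly convex quadratic program, and it vanishes outside the smallest box $(0,\theta]$ containing the data.

**Theorem 4.4 (Least squares).** Let $p_0\le B$ be any density on $(0,1]^d$. For every $k\ge1$ and every $q=\sum_{i\le k}a_i1_{(0,\theta_i]}\le B$ with $a_i\ge0$ and $\theta_i\in(0,1]^d$,
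$$\mathbb E\|\tilde p_n-p_0\|_2\le\|q-p_0\|_2+C_{d,B}L^{2d+1}\sqrt{k/n}.$$
Consequently,
$$\sup_{p_0\in\mathcal P(B)}\mathbb E\|\tilde p_n-p_0\|_1\le C_{d,B}L^{2d+1}n^{-1/3}.$$

Rescaling $\tilde p_n$ to have integral one at most doubles its $L_1$ error. The rate $n^{-1/3}$ cannot be improved even for densities that depend on one coordinate only [5]. So least squares is minimax up to logarithms in every dimension, and for $d\ge4$ maximum likelihood loses a power of $n$.

## 5. Summary and Discussion

### 5.1. The key proof idea

A union of boxes $(0,\theta_i]$ has concave corners, in which the density can be far lower than it is nearby. We call these *pockets*. If a pocket contains an observation, the likelihood gains a constant by placing an atom just above it. The number of pockets formed by $k$ boxes can be of order $k^m$, which explains Theorems 4.1 and 4.2.

The pockets have almost no probability, so an error inside them hardly affects total variation. However, an atom at $\theta$ changes the density on all of $(0,\theta]$. In Theorem 4.3 the pockets are aligned so that the effects of their atoms add up in the region of high density. For $d\ge4$ there are so many pockets that the likelihood accepts an error much larger than $n^{-1/3}$ there.

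### 5.2. Adding noise improves the MLE

Let $p_0\in\mathcal P(B)$, and replace each observation, with probability $1/2$, by an independent uniform point. The new density $(p_0+1)/2$ is bounded below. If $\hat p_n^*$ is the MLE of the new sample, then [16, Corollary 4.4] gives
$$\mathbb E\|2\hat p_n^*-1_{(0,1]^d}-p_0\|_1\le C_{d,B}\,n^{-1/3}L^{2d-1}.$$
By Theorem 4.3, this is polynomially better in the worst case than the MLE of the original sample when $d\ge4$.

### 5.3. Entirely monotone regression

Suppose that $f_0$ is observed on $[n]^d$ with independent $N(0,\sigma^2)$ errors $\xi$, and let $\hat f$ be the entirely monotone least squares estimator of [10]. Let $f$ be a constant plus the distribution function of a nonnegative measure with $k$ atoms. Lemma 3.1 with $V=[n]^d$ gives
$$\langle\xi,\hat f-f\rangle\lesssim L^d\sqrt{k+1}\,\|\hat f-f\|\,\max_R\frac{|\langle\xi,1_R\rangle|}{\sqrt{\#R}}.$$
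The projection inequality, used as in (10) below, then yields
$$\mathbb E\|\hat f-f_0\|^2\le\|f-f_0\|^2+C_d\sigma^2(k+1)L^{2d+1}.$$
In [10] the remainder is proportional to the number of constant rectangles, which can be of order $k^d$.

### 5.4. What remains open

We do not prove an upper bound matching Theorem 4.3. We also do not know whether the MLE attains $n^{-1/3}$ in total variation when $d=3$. The powers of $L$ have not been optimized.

## 6. Proofs of main results

Divide each cell into $n^d$ congruent left-open boxes, called *pixels*. Let $x^-$ and $x^+$ be the lower and upper corners of the pixel containing $x$, so that
$$x/(1+1/n)\le x^-<x\le x^+\le(1+1/n)x.$$
We index the pixels of a cell by $[n]^d$, counting downward from the top in each coordinate.

With this indexing, if $p\in\mathcal K$, then $p(x^-)$ and $p(x^+)$ are distribution functions of nonnegative measures on $[n]^d$. Indeed, $1\{x^\pm\le\theta\}$ is either zero on the cell or the indicator of an upper orthant of $[n]^d$. If $p$ has $k$ terms, these measures have at most $k$ atoms. The first bound of Lemma 3.1 is unchanged when counting measure is replaced by volume on both sides.

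### 6.1. Proof of Theorem 2.2

By (1) and Jensen's inequality, $\Delta\ge0$. Put $\mathcal E=h^2(p_0,q)+\tau+C_dD/n$, with $C_d$ large enough.

**Step 1: discretization.** Let $g(x)=q_Q(x^+)$ for $x\in Q\in\mathcal Q$, and let $g=0$ elsewhere. Then $g\le q$. Since $q-q_Q$ is nonincreasing,
$$\int(q-g)\le\tau+\int\{q(x)-q((1+1/n)x)\}\,dx\le\tau+d/n.$$
For $p\in\mathcal P$, let $\bar p(x)=p(x^-)$. Then $\bar p\ge p$ and $\int\bar p\le(1+1/n)^d$. Hence $\beta:=h^2(p_0,g)$, $h^2(p,\bar p)$ and $\int\bar p-\int g$ are all at most $C\mathcal E$.

Define $f_p=(g-\bar p)/(g+\bar p)$, with $f_p=-1$ where $g=0$, and put
$$t_p^2=\int f_p^2(g+\bar p)\ge h^2(g,\bar p).$$
We have $\int f_pg=(t_p^2+\int g-\int\bar p)/2$. Moreover $|p_0-g|\le(\sqrt{p_0}-\sqrt g)^2+2\sqrt g\,|\sqrt{p_0}-\sqrt g|$, so
$$\Big|\int f_p(p_0-g)\Big|\le\beta+2t_p\sqrt\beta\le5\beta+t_p^2/4.$$
It follows that $P_0f_p\ge t_p^2/4-C\mathcal E$.

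At the observations, $1+f_{\hat p_n}\le\sqrt{q/\hat p_n}$, because $2g/(g+\bar p)\le\sqrt{g/\bar p}$. Thus $\Delta\le-P_nf_{\hat p_n}$. Let
$$\Omega=\bigcup_{Q\in\mathcal Q}\{x\in Q:\ g(x)\ge1/(n|Q|),\ p_0(x)\le4g(x)\}.$$
Where $p_0>4g$ we have $p_0\le4(\sqrt{p_0}-\sqrt g)^2$. Hence $P_0(\Omega^c)\le4\beta+4\#\mathcal Q/n\le C\mathcal E$. Combining these bounds and using $|f_p|\le1$ gives
$$\mathbb E\big[\Delta+t_{\hat p_n}^2/8\big]\le C\mathcal E+\mathbb E\sup_{p\in\mathcal P}\big\{(P_0-P_n)(f_p1_\Omega)-t_p^2/8\big\}.\tag{2}$$
Also $h^2(\hat p_n,p_0)\le3t_{\hat p_n}^2+C\mathcal E$. It remains to bound the last term of (2).

**Step 2: splitting into levels.** The set $\Omega$ is partitioned by the sets
$$S=\{x\in Q\cap\Omega:\ \delta/2<g(x)\le\delta\},\qquad Q\in\mathcal Q,\quad\delta=2^{-j}/|Q|,\quad0\le j\le J.$$
Fix one such set. Write $t^2=\int_Qf_p^2(g+\bar p)$, which depends on $p$. Put
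$$\eta=\frac1{8(J+1)},\qquad H=\max\Big\{3\Lambda,\frac{144(J+1)^d}{\eta}\Big\}\lesssim\Lambda+L^{d+1}.$$
It suffices to prove
$$\mathbb E\sup_p\big\{(P_0-P_n)(f_p1_S)-\eta t^2\big\}\lesssim HL^{3d+2}\,\frac{1+k_Q+\#Z_Q}{n},\tag{3}$$
since summing (3) over $j$ and $Q$ gives the theorem.

**Step 3: truncation.** Let $U$ be the set of pixels of $Q$ whose upper corner exceeds some $z\in Z_Q$ with $\sup_{y>z}q_Q(y)\le\Lambda\delta$. This is a lower set with at most $\#Z_Q$ maximal points. By Definition 2.1, $S\subset U$, and $g\le\Lambda\delta$ on $U$.

Let $\mathcal V$ and $\kappa'=(J+1)^d\#Z_Q$ be as in Lemma 3.2. For each $p$, choose $V\in\mathcal V$ corresponding to the lower set $W=\{\bar p\le H\delta\}$. On $U\setminus W$ we have $\bar p\ge3g$, so $f_p^2(g+\bar p)\ge H\delta/3$ there. Since $p_0\le4\delta$ on $S$,
$$P_0(S\setminus V)\le4\delta(J+1)^d|U\setminus W|\le\frac{12(J+1)^dt^2}{H}\le\frac{\eta t^2}{12}.\tag{4}$$

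The function $u=\bar p-g$ is the distribution function of a signed measure $\nu$ with at most $k_Q$ negative atoms. On $V$ we have $g+\bar p\le2H\delta$. Therefore $\int_Vu^2\le2H\delta t^2$ and, summing over the maximal points of $V$, $|\nu|(V)\le2\kappa'H\delta$. Lemma 3.1 provides $w_p=\sum c_R1_R$, equal to $u$ on $V$, such that
$$\sum|c_R|\sqrt{|R|}\lesssim L^d\sqrt{(k_Q+\kappa')H\delta}\;t,\qquad\sum|c_R|\lesssim L^d\kappa'H\delta.\tag{5}$$

Let $\psi(s)=-s/(2+s)$ for $s\ge-1$ and $\psi(s)=1$ for $s<-1$. Then $|\psi|\le1$, $\psi$ is 2-Lipschitz, and $f_p=\psi(w_p/g)$ on $S\cap V$. By (4),
$$(P_0-P_n)(f_p1_S)\le(P_0-P_n)\big(\psi(w_p/g)1_S\big)+2(P_n-2P_0)(S\setminus V)+\eta t^2/2.$$
For any fixed set $A$ we have $\mathbb E\exp\{n(P_n-2P_0)(A)\}\le1$. Hence
$$\mathbb E\max_{V\in\mathcal V}(P_n-2P_0)(S\setminus V)\le\frac{\log\#\mathcal V}{n}\le\frac{\kappa'}n.$$

**Step 4: the linear process.** Let $\sigma_i$ be independent random signs. Symmetrization and the contraction inequality both allow a nonrandom offset in the supremum (for contraction, see [18, Lemma 5]). They give
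$$\mathbb E\sup_p\Big\{(P_0-P_n)\big(\psi(w_p/g)1_S\big)-\frac{\eta t^2}2\Big\}\le\mathbb E\sup_p\Big\{\frac4\delta\sum_Rc_R\xi_R-\frac{\eta t^2}2\Big\},\tag{6}$$
where $\xi_R=n^{-1}\sum_i\sigma_i(\delta/g(X_i))1_{R\cap S}(X_i)$.

The summands of $\xi_R$ are bounded by 2 and have variance at most $16\delta|R|$. There are at most $n^{2d}$ boxes. By Bernstein's inequality and a union bound,
$$T=\max_R\frac{|\xi_R|}{\sqrt{\delta|R|L/n}+L/n}\qquad\text{satisfies}\qquad\mathbb ET^2\lesssim1.$$
Put $\gamma=HL^{2d+1}(k_Q+\kappa')/n$. By (5), $\delta^{-1}\sum c_R\xi_R\lesssim T(t\sqrt\gamma+\gamma)$. Maximizing over $t$ shows that (6) is $\lesssim\gamma/\eta$. This proves (3). ∎

### 6.2. Proof of Theorem 4.1

(a) We may assume $k\le n$. Assign the term $a_i1_{(0,\theta_i]}$ of $q$ to every cell that meets $(\theta_i/n,\theta_i]$. Let $\mathcal Q$ consist of the cells that receive a term, and let $q_Q$ be the sum of the terms that $Q$ receives. Then $\tau\le d/n$ and $\sum_Qk_Q\lesssim kL^d$.

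Lemma 3.3 gives $\Lambda\lesssim L$ and
$$D\lesssim L^2\sum_Qk_Q^m\lesssim k^mL^{d+2}.$$
Theorem 2.2 gives the claim, with the same bound for $\mathbb E\Delta$.

(b) Use the cells that meet $(1/n,1]^d$, with $q_Q=q$, $Z_Q=\{0\}$ and $\Lambda=B/b$. Then $\tau\le dB/n$ and $D\lesssim kL^d$. ∎

### 6.3. A lemma on pockets

Both lower bounds rest on the following consequence of (1).

**Lemma 6.1.** Let $p_0\in\mathcal P$ be equal to $\delta=1/(16dnv)$ on each of $N$ disjoint boxes $E_i$ of volume $v$. Let $T_i\supset E_i$ be bounded sets on which $p_0>0$. Suppose that $a>0$ and $g_i\in\mathcal K$ satisfy
$$g_i+a1_{T_i}\in\mathcal K,\qquad p_0-\sum_ig_i\in\mathcal K.$$
Put $F=\sum_i1_{T_i\setminus E_i}$, $\Xi^2=\int F^2/p_0$ and $\rho^2=\max\{\mathbb E\Delta,N/n\}$, where $\Delta$ is defined with $q=p_0$.

Call $E_i$ *inflated* if $\hat p_n(c_i)\ge8d\delta$ at its center $c_i$. Then the number of inflated boxes is at least $N_0-N_1$, where $N_0,N_1\ge0$ and
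$$\mathbb EN_0\gtrsim N,\qquad\operatorname{Var}N_0\le N,\qquad\mathbb EN_1\lesssim\frac{\rho^2/a+\rho\,\Xi}{v}.$$

*Proof.* Call $E_i$ *occupied* if $\{x\in E_i:x\ge c_i\}$ contains an observation, and let $N_0$ count the occupied boxes. Each of these sets has probability $2^{-d}/(16dn)$, and the occupation indicators are negatively correlated. This gives the claims about $N_0$.

Let $N_1$ count the boxes that are occupied but not inflated. For such a box,
$$P_n(1_{E_i}/\hat p_n)\ge\frac1{8dn\delta}=2v.$$

Put $\Gamma(\phi)=\int\phi-P_n(\phi/\hat p_n)$. This functional is linear, and by (1) it is nonnegative on $\mathcal K$. Hence
$$-\Gamma(1_{T_i})\le\Gamma(g_i)/a,\qquad\sum_i\Gamma(g_i)\le\Gamma(p_0).$$
Let $s=\sqrt{p_0/\hat p_n}$. Since $s^2\ge2s-1$ and $P_ns^2\le1$,
$$\Gamma(p_0)=1-P_ns^2\le2\Delta,\qquad P_n(s-1)^2\le2\Delta.$$

Write $F_i=1_{T_i\setminus E_i}$. At the observations, $1/\hat p_n\ge(1-2|s-1|)/p_0$. Therefore
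$$\begin{aligned}
P_n(1_{E_i}/\hat p_n)-v&=-\Gamma(1_{T_i})+\int F_i-P_n(F_i/\hat p_n)\\
&\le\frac{\Gamma(g_i)}a+\big|(P_n-P_0)(F_i/p_0)\big|+2P_n\big(|s-1|F_i/p_0\big).
\end{aligned}$$
The last expression is nonnegative for every $i$, so its sum over $i$ is at least $vN_1$. By Cauchy–Schwarz and $F\le F^2$, the expectations of the three sums are at most $2\rho^2/a$, $\sqrt{N/n}\,\Xi$ and $2\sqrt2\,\rho\,\Xi$. ∎

### 6.4. Proof of Theorem 4.2

Let $K=1+\lfloor(k-1)/m\rfloor$, so that $K\ge2$ and $K\asymp k$. For $l\in[m]$ and $1\le j<K$, take the point whose coordinates $2l-1$ and $2l$ are $(j/K,\,1-j/K)$ and whose other coordinates are 1. Let $q$ be the equally weighted mixture of the uniform densities with these $m(K-1)$ upper corners. Put
$$v=K^{-2m},\qquad\delta=\frac1{16dnv}\le\frac12,\qquad p_0=(1-\delta)q+\delta1_{(0,1]^d}\in\mathcal P_k.$$

For $i\in[K]^m$, let
$$E_i=\prod_{l=1}^m\Big\{\Big(\frac{i_l-1}K,\frac{i_l}K\Big]\times\Big(1-\frac{i_l}K,1-\frac{i_l-1}K\Big]\Big\}\times(0,1]^{d-2m}.$$
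Let $T_i$ be the box from the origin to the upper corner of $E_i$. No component of $q$ meets $E_i$. Every point of $T_i\setminus E_i$ lies in a component with $j\in\{i_l-1,i_l\}$ for some $l$, so $p_0\ge1/(2k)$ there.

Apply Lemma 6.1 with $N=K^m$, $g_i=0$ and $a=1$. We have $\Xi^2\le2kN^2$, and Section 6.2 gives $\rho^2\lesssim k^mL^{5d+6}/n$. Since $k^{5m+1}\le n^{3/4}$,
$$\frac{\mathbb EN_1}{N}\lesssim k^{2m}\Big(\frac{L^{5d+6}}n+\sqrt{\frac{k^{m+1}L^{5d+6}}n}\Big)\to0$$
uniformly in $k$. For large $n$, the expected number of inflated boxes is therefore $\gtrsim N$.

In an inflated box, $\hat p_n\ge8d\delta$ on $\{x\in E_i:x\le c_i\}$. This contributes at least $2^{-d}v\delta\gtrsim1/n$ to $h^2(\hat p_n,p_0)$. ∎

### 6.5. Proof of Theorem 4.3

**Step 1: construction.** Finite mixtures $q$ that have $\sup q<B$ and vanish outside $(0,b]^d$ for some $b<1$ are dense in $\mathcal P(B)$. To see this, mix a given density with a little of the uniform density, shrink the domain slightly, and discretize the mixing measure.

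Fix such a $q\in O$. Choose $\eta>0$ so that $(1-\int\omega)q+\omega\in O$ whenever $\omega\in\mathcal K$ vanishes outside the unit cube and $\omega\le\eta$. In this proof constants may depend on $d,B,q,b,\eta$, and $n$ is large. Put
$$M=L^{5d+6},\qquad K=\lfloor n^{1/(4m-1)}/M^2\rfloor,\qquad r=\frac{1-b}{K+2m}.$$

We describe boxes by their first $2m$ coordinates. When $d$ is odd, each box is understood to be multiplied by $(0,1]$. For $i\in\{0,1,\dots\}^{2m}$, let $z^i$ be the point with coordinates $z^i_l=b+ri_l$. Let $I=\{i:\|i\|_1=K\}$ and $N=\#I\asymp K^{2m-1}$. For $i\in I$ define
$$E_i=\prod_{l\le2m}(z_l^i,z_l^i+r/M],\qquad T_i=\prod_{l\le m}(z_l^i,z_l^i+r/M]\times\prod_{m<l\le2m}(0,z_l^i+r/M].$$

For $S\subset[m]$, let $\theta^{i,S}$ have coordinates $z_l^i$ for $l\in S$ and $z_l^i+r/M$ for the other $l\le2m$. By inclusion–exclusion,
$$1_{T_i}=\sum_{S\subset[m]}(-1)^{\#S}1_{(0,\theta^{i,S}]}.$$
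Put $v=(r/M)^{2m}$, $\delta=1/(16dnv)$ and
$$g_i=a\sum_{\#S\text{ odd}}1_{(0,\theta^{i,S}]},\qquad\omega=\delta1_{(0,1]^d}+a\sum_{\|j\|_1=K+2m-1}1_{(0,z^j]}+\sum_{i\in I}g_i.$$
Here $a\asymp1/N$ is chosen so that the last two sums total at most $\eta/2$ everywhere. Since $\delta\to0$, we have
$$p_0:=\Big(1-\int\omega\Big)q+\omega\in O.$$
The two cone conditions of Lemma 6.1 hold by construction.

We claim that $p_0=\delta$ on each cube $\prod_{l\le2m}(z_l^i,z_l^i+r]$ with $i\in I$. The density $q$ vanishes there. A box $(0,z^j]$ meets the cube only if $j_l\ge i_l+1$ for all $l$, which forces $\|j\|_1\ge K+2m$. A box $(0,\theta^{i',S}]$ with $S\ne\emptyset$ meets it only if $i'\ge i$ and $i'\ne i$, which is impossible within $I$. This proves the claim.

**Step 2: the Hellinger error.** The density $p_0$ has $O(N)$ terms. It is constant on the boxes of a grid with $O(K)$ points on each of the first $2m$ axes, and $O(1)$ points on the last axis when $d$ is odd.

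Each set $\{p_0\le\delta'\}$ is therefore the union of the orthants $(z,\infty)$ over its minimal grid corners $z$. No two such corners differ only in the first coordinate, so there are $O(N)$ of them. Taking the $J+1$ levels $\delta'=2^{-j}/|Q|$ gives a 2-anchor set for $(p_0,Q)$ of size $O(LN)$.

Apply Theorem 2.2 with $p_0$ as the comparison mixture, using all its terms in each cell that meets $(1/n,1]^d$. Then $\tau\lesssim1/n$ and $D\lesssim L^{d+1}N$, so
$$\mathbb Eh^2(\hat p_n,p_0)+\rho^2\lesssim\frac{L^{5d+5}N}{n}=\frac{MN}{Ln}.\tag{7}$$

**Step 3: many pockets are inflated.** For $l\le2m$, let $\iota_l(x)$ be the least nonnegative integer with $x_l\le b+r\iota_l(x)$. Put $\ell(x)=K+2m-\|\iota(x)\|_1$.

Suppose that $x\in T_i\setminus E_i$. Then $\iota_l=i_l+1$ for $l\le m$, and $\iota_l\le i_l+1$ for $m<l\le2m$ with at least one strict inequality. Hence $1\le\ell\le K+2m$.

The number of $j\ge\iota(x)$ with $\|j\|_1=K+2m-1$ is $\binom{\ell+2m-2}{2m-1}$. Thus
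$$p_0(x)\gtrsim a\ell^{2m-1}.$$
If $x\in T_{i'}$, then the first $m$ coordinates of $i'$ are determined by $x$. The $m$ numbers $i'_l+1-\iota_l$ with $l>m$ are nonnegative and sum to $\ell$. Thus
$$F(x)\le(\ell+1)^{m-1}.$$

For fixed $\ell$ and $x_2,\dots,x_d$, the coordinate $x_1$ of a point of $\bigcup_iT_i$ is confined to an interval of length $r$. So the set of such points with a given $\ell$ has volume at most $r$, and
$$\Xi^2\lesssim\frac ra\sum_{\ell=1}^{K+2m}\frac1\ell\lesssim\frac{NL}K.$$

Now use (7), $v\asymp(KM)^{-2m}$ and $K^{4m-1}/n\le M^{2-8m}$. They give
$$\frac{\rho^2}{aNv}\lesssim\frac{M^{2m+1}K^{4m-1}}n\to0,\qquad\Big(\frac{\rho\,\Xi}{Nv}\Big)^2\lesssim\frac{M^{4m+1}K^{4m-1}}n\to0.$$
By Lemma 6.1 and the inequalities of Chebyshev and Markov, there is $c>0$ such that at least $2cN$ pockets are inflated with probability tending to one.

**Step 4: the extra mass stays near the pockets.** For $l\le2m$, let $c_i^l$ be the center $c_i$ with its $l$th coordinate raised to $z_l^i+r/2$. Call $i$ *spread* if $\hat p_n(c_i^l)\ge4\delta$ for some $l$.

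In that case $\hat p_n\ge4\delta$ on the part of the $i$th cube below $c_i^l$. This part has volume $2^{-d}Mv$, and $p_0=\delta$ on it. So each spread index contributes $\gtrsim M/n$ to $h^2(\hat p_n,p_0)$. The cubes are disjoint, so by (7) the expected number of spread indices is $O(N/L)$. Hence, with probability tending to one, at least $cN$ indices are inflated and not spread.

Let $\hat\mu$ be the height measure of $\hat p_n$, and put
$$A_i=\{\theta\ge c_i:\ \theta_l<z_l^i+r/2\text{ for all }l\le2m\}.$$
These sets are disjoint. For an index that is inflated and not spread,
$$\hat\mu(A_i)\ge\hat p_n(c_i)-\sum_{l\le2m}\hat p_n(c_i^l)\ge8d\delta-8m\delta\ge\delta.\tag{8}$$

**Step 5: a test function.** For $t\in[b,1]$, let $\varphi(t)$ be the distance from $t$ to $b+r\mathbb Z$, and let $\varphi=0$ elsewhere. This function is 1-Lipschitz because $1\in b+r\mathbb Z$. For $p\in\mathcal K$ with height measure $\mu$, Fubini's theorem gives
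$$\int_{(0,1]^d}p(x)\prod_{l\le m}\varphi'(x_l)\,dx=\int\Phi\,d\mu,\qquad\Phi(\theta)=\prod_{l\le m}\varphi(\theta_l)\prod_{l>m}\min(\theta_l,1).\tag{9}$$

The function $\Phi$ is nonnegative. It vanishes at every atom of $p_0$, because each atom has a coordinate $l\le m$ that is at most $b$ or belongs to $b+r\mathbb Z$. On $A_i$ we have $\Phi\gtrsim(r/M)^m$.

Since $|\varphi'|\le1$, it follows from (8) and (9) that, with probability tending to one,
$$\|\hat p_n-p_0\|_1\ge\int\Phi\,d\hat\mu\gtrsim N\delta\Big(\frac rM\Big)^m\asymp\frac{M^mK^{3m-1}}n\asymp M^{2-5m}n^{-m/(4m-1)}=M^2\epsilon_n.$$
This proves (a).

**Step 6: genericity.** The height measures of members of $\mathcal P(B)$ have mass at most $B$. Weak compactness of these measures and bounded convergence show that $\mathcal P(B)$ is compact.

The laws of the sample under $p$ and $p'$ differ by at most $n\|p-p'\|_1$ in total variation. Hence $p\mapsto\mathbb P_p\{\|\hat p_n-p\|_1>\epsilon_n\}$ is lower semicontinuous. The sets
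$$O_j=\bigcup_{n\ge j}\big\{p:\ \mathbb P_p\{\|\hat p_n-p\|_1>\epsilon_n\}>1-1/j\big\}$$
are therefore open, and they are dense by (a). Baire's theorem gives (b). ∎

### 6.6. Proof of Theorem 4.4

Constants may depend on $d$ and $B$. Put $u=\tilde p_n-q$ and $t=\|u\|_2$. The first-order condition for $\tilde p_n$ gives
$$\|\tilde p_n-p_0\|_2^2\le\|q-p_0\|_2^2-t^2+2(P_n-P_0)u.\tag{10}$$
We will find nonnegative random variables $Y_1,Y_2$ such that
$$(P_n-P_0)u\le Y_1t+Y_2,\qquad\mathbb EY_1\lesssim L^{2d+1}\sqrt{k/n},\qquad\mathbb EY_2\lesssim L^{2d+1}\sqrt k/n.\tag{11}$$
Then (10) implies $\|\tilde p_n-p_0\|_2\le\|q-p_0\|_2+Y_1+\sqrt{2Y_2}$, which proves the first claim.

On $(0,x]$ we have $u\ge\tilde p_n(x)-B$. Hence, on the closure of any cell $Q\subset(0,1]^d$,
$$\tilde p_n\le b_Q:=B+t|Q|^{-1/2}.$$

*Cells with $|Q|<1/n$.* Here $(P_n-P_0)(u1_Q)\le b_QP_n(Q)+BP_0(Q)$. Over these cells, $\sum|Q|^{1/2}\lesssim L^{d-1}/\sqrt n$ and $\sum|Q|\lesssim L^{d-1}/n$. Their total contribution has the form (11).

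*Cells with $|Q|\ge1/n$.* There are $O(L^d)$ of these. Put $\bar u(x)=\tilde p_n(x^-)-q(x^+)$, so that $0\le\bar u-u\le2b_Q$. Telescoping along diagonals of pixels gives $\int_Q(\bar u-u)\le2d\,b_Q|Q|/n$. Consequently,
$$\|\bar u1_Q\|_2\lesssim t+n^{-1/2},\qquad(P_n-P_0)(u1_Q)\le(P_n-P_0)(\bar u1_Q)+C(1+t)/n.$$

Lemma 3.1 with $V=[n]^d$ writes $\bar u=\sum c_R1_R$ on $Q$, with
$$\sum|c_R|\sqrt{|R|}\lesssim L^d\sqrt k\,(t+n^{-1/2}),\qquad\sum|c_R|\lesssim L^db_Q\lesssim L^d(1+t\sqrt n).$$
By Bernstein's inequality, $|(P_n-P_0)(R)|\le T_Q(\sqrt{|R|L/n}+L/n)$ for all boxes $R$ of pixels in $Q$, where $\mathbb ET_Q\lesssim1$. Thus
$$(P_n-P_0)(u1_Q)\lesssim(1+T_Q)L^{d+1}\sqrt k\,\Big(\frac t{\sqrt n}+\frac1n\Big).$$
Summing over cells proves (11).

For the second claim we use [1, Theorem 1]. It states that for $k\ge2$, every probability measure on $[0,1]^d$ is approximated by the uniform measure on some $k$ points, with error $O((\log k)^{d-1/2}/k)$ uniformly over boxes anchored at the origin. Apply this to the reflected and normalized height measure of $p_0$. It yields an admissible $q$ with $\|q-p_0\|_2\lesssim(\log k)^{d-1/2}/k$. Take $k=\lceil n^{1/3}\rceil$, and use $\|\cdot\|_1\le\|\cdot\|_2$ on the unit cube. ∎

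## 7. Additional technical results and proofs

**Proof of Lemma 3.1.** Extend $\nu$ by zero to $\mathbb Z^d$. Let $\tilde V$ be the set of points of $\mathbb Z^d$ lying below a point of $V$. Then $u=0$ on $\tilde V\setminus V$. Let $A$ be the set of negative atoms of $\nu$.

We use randomly shifted dyadic grids, a standard device in harmonic analysis. For a shift $s\in\{0,\dots,2^J-1\}^d$, a *dyadic box* of shape $j\in\{0,\dots,J\}^d$ is a product of integer intervals $s_l+(2^{j_l}i_l,2^{j_l}(i_l+1)]$. Let $\mathcal R$ be the finite family of dyadic boxes that lie in $\tilde V$ and meet $[n]^d$.

*Expansion.* Consider one coordinate, with shift $s$. For $y\in[n]$, let $y^{(j)}$ be the largest point of $s+2^j\mathbb Z$ not exceeding $y$. Put
$$I_j(y)=(y^{(j+1)},y^{(j)}]\quad(j<J),\qquad I_J(y)=(y^{(J)}-2^J,y^{(J)}].$$
Each $I_j(y)$ is empty or a dyadic interval of length $2^j$. Together they partition an interval $(y',y]$ with $y'\le0$. For a given dyadic interval of length $2^j$, the points $y$ for which it equals $I_j(y)$ form an interval of at most $2^j$ points.

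Taking products over the coordinates gives
$$u=\sum_{R\in\mathcal R}\nu(R)1_{R^+}\quad\text{on }V,$$
where $R^+$ is a possibly empty box with $\#R^+\le\#R$. Boxes of one shape are disjoint, so $\sum_{\mathcal R}|\nu(R)|\le(J+1)^d|\nu|(V)$. This is the second bound.

*Choice of shift.* The number $\nu(R)$ is a signed sum of the values of $u$ at $2^d$ corners, all of which lie in $\tilde V$. For a given shape, these corners belong to the lattice $s+\prod_l2^{j_l}\mathbb Z$, and each lattice point is a corner of $2^d$ boxes. If $s$ is uniform, a given point lies in this lattice with probability $1/\#R$. We can therefore fix $s$ so that
$$\sum_{R\in\mathcal R}\nu(R)^2\,\#R\le4^d(J+1)^d\sum_{y\in V}u(y)^2.\tag{12}$$

*Marked boxes.* Call $R\in\mathcal R$ *marked* if some point of $A$, or some maximal point of $V$, is within distance $2^{j_l+1}$ of the upper corner of $R$ in every coordinate $l$. There are at most $5^d(J+1)^d(k+\kappa)$ marked boxes. Every box that meets $A$ is marked.

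We claim that a box $R^*$ that is maximal among the members of $\mathcal R$ avoiding $A$ is also marked. This is clear if its dyadic parent in some direction meets $A$. Otherwise, choose a maximal point $z$ of $V$ above the upper corner $y$ of $R^*$.

- If $j_l<J$, the parent in direction $l$ avoids $A$, so by maximality it leaves $\tilde V$. This forces $z_l-y_l<2^{j_l}$.
- If $j_l=J$, the same inequality holds because $1\le y_l\le z_l\le n$.

This proves the claim.

Every unmarked box thus lies in a marked box $R^*$ on which $\nu\ge0$. The dyadic subboxes of $R^*$ of any one shape partition it, so
$$\sum_{R\subset R^*}\nu(R)\sqrt{\#R}\le\Big(\sum_{i\ge0}2^{-i/2}\Big)^d\nu(R^*)\sqrt{\#R^*}.$$
Hence $\sum_{\mathcal R}|\nu(R)|\sqrt{\#R}$ is at most a constant times the same sum over marked boxes. Cauchy–Schwarz and (12) give the first bound. ∎

**Proof of Lemma 3.2.** For $j\in\{0,\dots,J\}^d$, let $\zeta_j=(2^{j_l}-1)_{l\le d}$. Let $Y$ be the set of points $z-\zeta_j\in[n]^d$ with $z$ maximal in $U$, so that $\#Y\le\kappa'$. Let $\mathcal V$ consist of the lower sets generated by subsets of $Y$. Given $W$, take the set $V$ generated by $Y\cap W$. Then $V\subset W$.

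Let $y\in U\setminus V$. Choose a maximal point $z\ge y$ of $U$, and choose $j$ with $\zeta_j\le z-y\le2\zeta_j$. Then
$$y\le z-\zeta_j\le y+\zeta_j\le z.$$
Since $y\notin V$, the point $z-\zeta_j$ is not in $W$. Therefore $y+\zeta_j\in U\setminus W$. So $U\setminus V$ is covered by $(J+1)^d$ translates of $U\setminus W$. ∎

**Proof of Lemma 3.3.** We use the known bound $O(k^m)$ on the number of maximal empty orthants of $k$ points in $\mathbb R^d$ [8, 15]. Equivalently, the complement in $(0,\infty)^d$ of a union of at most $k$ boxes $(0,\theta_i]$ is a union of $O(k^m)$ open orthants $(z,\infty)$. General position is not needed: perturb the $\theta_i$ upward and pass to a subsequence along which the corners $z$ converge.

A level set of $g$ need not be a union of so few boxes. We approximate it by random sampling, in the manner of Clarkson and Shor [9]. Write $g=\sum a_i1_{(0,\theta_i]}$ and fix $\delta>0$. Retain the $i$th box with probability $1-e^{-a_i/\delta}$, independently of the others. A point $x$ is then left uncovered with probability $e^{-g(x)/\delta}$.

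Repeat this independently $s=\lceil3\log(4(k+1)^d)\rceil$ times. Points fall into at most $(k+1)^d$ classes according to which boxes contain them. The probability that some point with $g\le\delta$ is covered in every repetition is at most
$$(k+1)^d(1-e^{-1})^s\le1/4.$$
The probability that some point with $g>s\delta$ is uncovered in some repetition is at most
$$(k+1)^dse^{-s}\le1/4.$$

So there are $O(sk^m)$ open orthants whose union contains $\{g\le\delta\}$ and on which $g\le s\delta$. Collect their corners for $\delta=2^{-j}/|Q|$, $0\le j\le J$. They form a $2s$-anchor set of size $O(L^2k^m)$. ∎

## References

1. Aistleitner, C., Bilyk, D. and Nikolov, A. (2017). Tusnády's problem, the transference principle, and non-uniform QMC sampling. arXiv:1703.06127.
2. Baraud, Y. and Birgé, L. (2016). Rho-estimators for shape restricted density estimation. *Stochastic Process. Appl.* **126**, 3888–3912.
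3. Baraud, Y. and Birgé, L. (2018). Rho-estimators revisited: general theory and applications. *Ann. Statist.* **46**, 3767–3804.
4. Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford University Press. (A source for Bernstein's inequality and symmetrization.)
5. Birgé, L. (1987). Estimating a density under order restrictions: nonasymptotic minimax risk. *Ann. Statist.* **15**, 995–1012.
6. Birgé, L. (1989). The Grenander estimator: a nonasymptotic approach. *Ann. Statist.* **17**, 1532–1549.
7. Birgé, L. and Massart, P. (1993). Rates of convergence for minimum contrast estimators. *Probab. Theory Related Fields* **97**, 113–150.
8. Boissonnat, J.-D., Sharir, M., Tagansky, B. and Yvinec, M. (1998). Voronoi diagrams in higher dimensions under certain polyhedral distance functions. *Discrete Comput. Geom.* **19**, 485–519.
9. Clarkson, K. L. and Shor, P. W. (1989). Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* **4**, 387–421.
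10. Fang, B., Guntuboyina, A. and Sen, B. (2021). Multivariate extensions of isotonic regression and total variation denoising via entire monotonicity and Hardy–Krause variation. *Ann. Statist.* **49**, 769–792.
11. Gao, F. (2013). Bracketing entropy of high dimensional distributions. In *High Dimensional Probability VI*, 3–17. Birkhäuser.
12. Grenander, U. (1956). On the theory of mortality measurement, II. *Skand. Aktuarietidskr.* **39**, 125–153.
13. Groeneboom, P. and Jongbloed, G. (2014). *Nonparametric Estimation under Shape Constraints.* Cambridge University Press.
14. Han, Y., Shen, Y. and Wu, Y. (2026). Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566.
15. Kaplan, H., Rubin, N., Sharir, M. and Verbin, E. (2008). Efficient colored orthogonal range counting. *SIAM J. Comput.* **38**, 982–1011.
16. Kim, A. K. H., Kur, G. and Guntuboyina, A. (2024). Convergence rates for estimating multivariate scale mixtures of uniform densities. arXiv:2410.10251.
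17. Kur, G., Gao, F., Guntuboyina, A. and Sen, B. (2024). Convex regression in multidimensions: suboptimality of least squares estimators. *Ann. Statist.* **52**.
18. Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. *J. Mach. Learn. Res.* **4**, 839–860.
19. Pavlides, M. G. and Wellner, J. A. (2012). Nonparametric estimation of multivariate scale mixtures of uniform densities. *J. Multivariate Anal.* **107**, 71–89.
20. Zhang, Y. and Volgushev, S. (2026). Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087.
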